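\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\RCWA}{\mathrm{RCWA}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\dbl}{\mathsf{dbl}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Conf}{\mathcal{C}}

\title{Zip-Permutations and the Conjugacy Problem\\
for Class Transposition Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

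\begin{document}
\maketitle

\begin{abstract}
A class transposition exchanges two disjoint residue classes of integers
by the rule $r+mk \leftrightarrow r'+m'k$.
These involutions generate Kohl's simple group $\CT(\Z)$, whose elements are
bijective relatives of the $3n+1$ map. One such element is
\[
  4k \mapsto 2k \qquad\quad 4k+2 \mapsto 4k+3 \qquad\quad 2k+1 \mapsto 4k+1 .
\]
Kohl asks in the Kourovka Notebook whether the conjugacy problem of $\CT(\Z)$
is decidable. We prove that it is not. There is a fixed element $g$ for which
it is $\Sigma^0_1$-complete to decide, given a class transposition $\tau$,
whether $g\tau$ is conjugate to $g$. This holds as soon as the moduli may
contain one odd prime, whereas powers of $2$ alone give Thompson's group $V$,
where conjugacy is decidable. In $\CT(\Z)$, no algorithm even separates
conjugate pairs from pairs with different cycle structure.

We also answer Kohl's questions on the cycles of a given element.
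Having only finite cycles is $\Pi^0_2$-complete, and having no finite cycle is
$\Pi^0_1$-complete. Permuting a nontrivial partition into residue classes is
undecidable if infinite partitions are admitted; for finite partitions we leave
the question open.

The proofs adapt the fuel-bounded simulation by which Grabmayer, Endrullis,
Hendriks, Klop and Moss encode Fractran programs as zip-specifications.
\end{abstract}

\section{Introduction}

Maps of the integers that are affine on each residue class modulo some number
occur in number theory (the $3n+1$ problem), in computability (Conway's
Fractran) and in group theory. Conway~\cite{conway72,conway87} showed that the
fate of a single number under such a map is undecidable. The bijective maps
form a group $\RCWA(\Z)$, and there one asks about a permutation as a whole.
When are two permutations conjugate? Does a permutation have an infinite cycle,
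or a finite one?

Our subject is the subgroup $\CT(\Z)$ generated by the class transpositions.
It was introduced by Kohl~\cite{kohl10}, who proved that it is simple.
For a set $P$ of odd primes, allowing only the primes in $P\cup\{2\}$ in the
moduli gives a simple group $\CT_P(\Z)$, finitely generated when $P$ is finite.
The group $\CT_\varnothing(\Z)$ is Thompson's group $V$, and the $3n+1$
conjecture is equivalent to a transitivity statement about a subgroup of
$\CT_{\{3\}}(\Z)$; see~\cite{kohl17}.
The word problem of $\CT(\Z)$ is easily solved. In the Kourovka Notebook
\cite[Problems 21.73 and 21.74]{kourovka} Kohl asks whether the conjugacy
problem is decidable too, and whether one can decide if a given element
\begin{itemize}
\item[(a)] permutes a nontrivial partition of $\Z$ into residue classes,
\item[(b)] has only finite cycles,
\item[(c)] has no finite cycles.
\end{itemize}

We approach these questions from the study of streams by Grabmayer, Endrullis,
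Hendriks, Klop and Moss~\cite{zip}. They use the function $\zip_m$, which
interleaves $m$ streams, and the projections
$\pi_{i,k}(\sigma)(n)=\sigma(kn+i)$. A zip of projections is the same thing as
a reindexing that is affine on residue classes. For instance, for
\begin{equation}\label{eq:w}
  w:\qquad 4k \mapsto 2k \qquad 4k+2 \mapsto 4k+3 \qquad 2k+1 \mapsto 4k+1
\end{equation}
we have
$\sigma\circ w=\zip_4(\pi_{0,2}(\sigma),\pi_{1,8}(\sigma),
\pi_{3,4}(\sigma),\pi_{5,8}(\sigma))$.
In this way Fractran programs become stream specifications, and equivalence of
these is shown in~\cite{zip} to be undecidable. The difficulty there is that
equivalence concerns all inputs, including those that encode no meaningful
computation. It is overcome by supplying \emph{fuel}: the exponent of an extra
prime bounds the number of simulated steps. Every input then terminates, and
one compares two programs that differ only in how a simulation is launched.

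The cycle structure of a permutation also concerns all inputs, and fuel helps
here for a further reason. If the spent fuel is recorded as well, the
configuration graph of any program falls apart into finite trees. A walk around
these trees is a permutation whose cycles we know exactly. By reconnecting the
trees at their roots and start vertices we show that (b) is $\Pi^0_2$-complete
and (c) is $\Pi^0_1$-complete (Theorem~\ref{thm:cycles}).

The idea for conjugacy can be seen on the permutation $w$. Apart from two fixed
points, its cycles look like
\[
  \cdots \mapsto 16 \mapsto 8 \mapsto 4 \mapsto 2 \mapsto 3 \mapsto 5
  \mapsto 9 \mapsto 17 \mapsto \cdots
\]
and grow like $2^{|t|}$ in both directions. Next to $w$ we place a slowly
growing permutation with a residue class that is periodic exactly if a program
halts. One class transposition splices this class into the cycles of $w$.
If the class is periodic, the cycles of $w$ only make a finite detour, which a
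conjugation removes. Otherwise each of them is cut into two halves, and no cycle
grows fast in both directions any more.

This gives the undecidability of conjugacy in $\CT_P(\Z)$ for every nonempty
$P$ (Theorem~\ref{thm:conj}). A second construction, closer to the pair of
programs in~\cite{zip}, makes the non-conjugate pairs differ even in cycle
structure (Theorem~\ref{thm:sym}). Finally we show that (a) is undecidable when
the partition may be infinite (Theorem~\ref{thm:part}). We do not settle (a)
for finite partitions. Three proofs of a routine nature are in the appendix.

\section{Zip-Permutations}

Permutations are composed from right to left. Their \emph{cycles} may be finite
or infinite. We write $r(m)$ for $r+m\Z$, always with $0\le r<m$.
Let $P$ be a set of odd primes. The class $r(m)$ is a \emph{$P$-class} if all
odd prime factors of $m$ lie in $P$.

\subsection{Canonical Maps and Class Transpositions}

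\begin{definition}
The \emph{canonical map} from $r(m)$ to $r'(m')$ is $r+mk\mapsto r'+m'k$.
For disjoint classes $A,B$ the \emph{class transposition} $\tau(A,B)$ exchanges
$A$ and $B$ canonically and fixes all other integers.
The group $\CT_P(\Z)$ is generated by the transpositions of $P$-classes.
If $P$ contains all odd primes we write $\CT(\Z)$.
\end{definition}

In decision problems, group elements are given as products of class
transpositions.

\begin{definition}
A \emph{$P$-zip-map} is an injective partial map on $\Z$ that is a union of
finitely many canonical maps between $P$-classes, with disjoint domains.
If it is a bijection of $\Z$, it is a \emph{$P$-zip-permutation}.
\end{definition}

The restriction of a canonical map to a subclass is again canonical.
Finite unions of $P$-classes form a Boolean algebra. Hence $P$-zip-maps are
effectively closed under inverse, composition, restriction to such unions, and
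union of maps with disjoint domains and disjoint ranges. Their equality is
decidable. Every element of $\CT_P(\Z)$ is a $P$-zip-permutation.

\begin{example}\label{ex:w}
The permutation~\eqref{eq:w} is $\tau(0(2),1(2))\,\tau(0(4),1(2))$, and so lies
in $\CT_\varnothing(\Z)$. It fixes $0$ and $1$. Every other cycle contains
exactly one $b\in 2(4)$, and
\[
  w^{-t}(b)=2^t b\quad(t\ge0) \qquad\qquad w^t(b)=1+2^{t-1}b\quad(t\ge1).
\]
\end{example}

\subsection{Zipping and Doubling}

We shall construct zip-permutations without factoring them into class
transpositions. The following operations turn them into elements of
$\CT_P(\Z)$.

\begin{definition}
For permutations $f,f'$ of $\Z$ define
\[
  \zip(f,f')(2n)=2f(n) \qquad\quad \zip(f,f')(2n+1)=2f'(n)+1
\]
and $\dbl(f)=\zip(f,f^{-1})$.
\end{definition}

The map $\zip$ is a homomorphism $\Sym(\Z)^2\to\Sym(\Z)$, and it takes pairs of
$P$-zip-permutations to $P$-zip-permutations. If $\tau$ is a transposition of
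$P$-classes, so are $\zip(\tau,\id)$ and $\zip(\id,\tau)$. Thus $\zip$ maps
$\CT_P(\Z)^2$ into $\CT_P(\Z)$.

\begin{lemma}\label{lem:dbl}
Let $h$ be a $P$-zip-permutation.
\begin{enumerate}
\item We have $\dbl(h)\in\CT_P(\Z)$, and a factorization can be computed.
\item If $hgh^{-1}=g'$, then $\dbl(h)$ conjugates $\zip(g,\id)$ to
      $\zip(g',\id)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ consist of the canonical maps $A_i\to B_i$. The classes $2A_i$ and
$2B_i+1$ partition $\Z$. So $\iota=\prod_i\tau(2A_i,2B_i+1)$ exchanges $2n$ and
$2h(n)+1$ for all $n$, and $\dbl(h)=\tau(0(2),1(2))\,\iota$.
Part 2 holds because $\zip$ is a homomorphism.
\end{proof}

Call a nonempty finite union $X$ of $P$-classes \emph{$L$-periodic} for $g$ if
the sets $X,gX,\dots,g^{L-1}X$ are disjoint and $g^L$ is the identity on $X$.
The size of such a set is invisible up to conjugation:

\begin{lemma}\label{lem:absorb}
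Let $X$ and $X'$ be $L$-periodic for the $P$-zip-permutations $g$ and $g'$,
respectively. There is a $P$-zip-map $h$ from $\bigcup_t g^tX$ onto
$\bigcup_t g'^tX'$ with $hg=g'h$.
\end{lemma}

\begin{proof}
Write $X$ and $X'$ as disjoint unions of $P$-classes. Halve classes until the
two lists have the same length, and match them canonically. This gives a
$P$-zip-map $\eta$ from $X$ onto $X'$. Put $h=g'^t\eta g^{-t}$ on $g^tX$ for
$0\le t<L$.
\end{proof}

\section{Zip-Permutations and Counter Graphs}

\subsection{From Counter Maps To Zip-Maps}

\begin{definition}
Let $\Conf=Q\times\N^d$, with $Q$ a finite set of \emph{states} and $d\ge1$.
Its elements are \emph{configurations} with $d$ \emph{counters}.
A \emph{box} is a set $\{q\}\times J_1\times\dots\times J_d$ where each $J_i$
is a singleton or of the form $\{a,a+1,\dots\}$.

A \emph{program} is a partial function on $\Conf$ whose domain is a finite
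disjoint union of boxes, on each of which it has the form
$(q,v)\mapsto(q',v+\delta)$ for fixed $q'\in Q$ and $\delta\in\Z^d$.
A \emph{counter map} is an injective program, and a \emph{counter permutation}
is a program that is a bijection of $\Conf$.
\end{definition}

Minsky machines are programs, and so are Fractran programs acting on exponent
vectors. Counter maps are effectively closed under inverse and composition.

As in Fractran, we store the counters as exponents of primes. The next lemma
does so in such a way that every integer, including $0$, represents a
configuration.

\begin{lemma}\label{lem:enc}
Let $p_1,\dots,p_d$ be distinct primes in $P\cup\{2\}$. One can compute an
infinite set $U=-U$ of nonzero integers, a finite partition of $U$ into at least
two parts $U_j$, and a bijection $\enc:\Conf\times U\to\Z$ such that:
\begin{enumerate}
\item $\enc(c,u)\ge0$ if and only if $u>0$, and for some constant $\kappa$,
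      \[|\enc((q,v),u)|\le\kappa\,|u|\,p_1^{v_1}\cdots p_d^{v_d}.\]
\item Each set $\enc(\{c\}\times U_j)$ is a $P$-class, called a
      \emph{cell over $c$}.
\item For every counter map $\varphi$ on $\Conf$, the equation
      $\hat\varphi(\enc(c,u))=\enc(\varphi(c),u)$ defines a $P$-zip-map
      $\hat\varphi$, computable from $\varphi$. It maps each cell in its domain
      canonically onto a cell.
\end{enumerate}
\end{lemma}

So for a counter permutation $f$, the zip-permutation $\hat f$ is a disjoint
union of countably many copies of $f$.

\subsection{From Counter Graphs To Counter Permutations}

It is easier to design graphs than permutations.

\begin{definition}
A \emph{counter graph} is given by counter maps
$\varphi_0,\dots,\varphi_{k-1}$ on $\Conf$. It is the undirected multigraph on
$\Conf$ with an edge between $c$ and $\varphi_i(c)$ for each $i$ and each
$c\in\dom\,\varphi_i$. It is \emph{admissible} if all its infinite components
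are trees. Adding empty maps, we assume that $k$ is positive and even.

A \emph{dart} at $c$ is a pair $(c,i)$ with $i\in\Z/2k\Z$. Let $\theta$ exchange
$(c,i)$ and $(\varphi_i(c),i+k)$ for $0\le i<k$ and $c\in\dom\,\varphi_i$, and
fix all other darts. Let $\rho(c,i)=(c,i+1)$. The \emph{tour} of the graph is
$T=\rho\theta$.
\end{definition}

The tour is a counter permutation with state set $Q\times\Z/2k\Z$. It changes
the parity of $i$ in every step, and each of its cycles stays over one component
of the graph.

\begin{lemma}\label{lem:tour}
The darts of a finite tree component form a single cycle of $T$.
Over an infinite tree component all cycles of $T$ are infinite.
\end{lemma}

To get by with two primes we need to get by with two counters.

\begin{lemma}\label{lem:two}
From a counter graph $G$ one can compute a counter graph with two counters that
arises from countably many disjoint copies of $G$ by subdividing edges and by
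attaching finitely many finite paths to each vertex. A copy of a given vertex of
$G$ can be computed.
\end{lemma}

\begin{proposition}\label{prop:transfer}
From an admissible counter graph $G$ one can compute a counter permutation $f$
with two counters, and for each vertex $x$ a configuration $x^*$, such that:
\begin{enumerate}
\item $f$ has an infinite cycle if and only if $G$ has an infinite component.
\item $f$ has a finite cycle if and only if $G$ has a finite component.
\item The cycle of $x^*$ is finite if and only if the component of $x$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The operations in Lemma~\ref{lem:two} take finite components to finite
components, and infinite trees to infinite trees. Let $f$ be the tour of the
resulting graph and $x^*$ a dart at a copy of $x$. Cycles over finite components
are finite. The other cycles are infinite by Lemma~\ref{lem:tour}.
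\end{proof}

\section{Fuel and Finite Cycles}

A program $F$ now comes with a start state $q_0$, and its input $n$ is the
configuration $c_n=(q_0;n,0,\dots,0)$. It \emph{halts on $n$ within $z$ steps}
if $F^t(c_n)$ is defined and lies outside $\dom\,F$ for some $t\le z$.
We use three standard consequences of the universality of Minsky
machines~\cite{minsky}. Whether a given program halts on $0$ is
$\Sigma^0_1$-complete. Whether it halts on all inputs is $\Pi^0_2$-complete.
Some fixed program halts on a $\Sigma^0_1$-complete set of inputs.

\begin{convention}\label{conv}
Every step of $F$ preserves the sum of the first two counters.
To arrange this, put two new counters in front. An initial loop empties the
first into the second while copying it to the old input counter, and the two new
counters are not touched afterwards.
\end{convention}

\begin{definition}
The \emph{fuel graph} $\Phi(F)$ has vertices $(c,e,z)\in\Conf\times\N^2$, where
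$e$ is the spent and $z$ the remaining fuel. Its edges are
\[
  (c,e,z+1)\mapsto(F(c),e+1,z)\qquad(c\in\dom\,F),
\]
with one counter map for each box of $F$. A vertex $(c,e,z)$ without outgoing
edge is a \emph{root}. It is \emph{halted} if $c\notin\dom\,F$, and
\emph{exhausted} otherwise. The \emph{start vertices} are $s_{n,z}=(c_n,0,z)$.
\end{definition}

The halted roots, the exhausted roots and the start vertices each form a finite
union of boxes.

\begin{lemma}\label{lem:fuel}
Every component of $\Phi(F)$ is a finite tree with exactly one root and at most
one start vertex. The root in the tree of $s_{n,z}$ is halted if and only if $F$
halts on $n$ within $z$ steps.
\end{lemma}

\begin{proof}
A vertex has at most one outgoing edge, along which $z$ decreases and $e+z$ stays
constant. So every component is a tree with one root, of depth at most $e+z$.
It is finite because the degrees are bounded. On the tree of $s_{n,z}$, the total
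fuel is $z$ and the first two counters add up to $n$. Hence the tree determines
$n$ and $z$. The path from $s_{n,z}$ to the root is the run on $n$, cut off after
$z$ steps.
\end{proof}

We reconnect these trees in two ways. The first renews the fuel whenever a
genuine run has used it up.

\begin{lemma}\label{lem:renew}
From $F$ one can compute a counter graph $G_1$ without circuits, and vertices
$x_n$, such that the component of $x_n$ is finite if and only if $F$ halts on
$n$, and all components containing no $x_n$ are finite.
\end{lemma}

\begin{proof}
Take two copies $\Phi(F)\times\{0,1\}$. Add a \emph{bridge} between $(x,0)$ and
$(x,1)$ for every exhausted root $x$. Add an edge between $(s_{n,z},1)$ and
$(s_{n,z+1},0)$ for all $n,z$. Put $x_n=(s_{n,0},0)$.

A tree without start vertex is joined at most to its twin, by a single edge.
For each $n$, list the trees of
\[
  (s_{n,0},0),\ (s_{n,0},1),\ (s_{n,1},0),\ (s_{n,1},1),\ (s_{n,2},0),\ \dots
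\]
By Lemma~\ref{lem:fuel} all these trees, for all $n$, are distinct. New edges
join only neighbours in a list, by at most one edge, so no circuit arises.
If $F$ does not halt on $n$, all bridges in the list are present, and its trees
form one infinite component. If $F$ halts on $n$, all but finitely many bridges
are missing, and the list breaks into finite pieces.
\end{proof}

The second way unwinds every cycle of the tour, except those that witness
halting.

\begin{lemma}\label{lem:wind}
From $F$ one can compute an admissible counter graph $G_2$ that has a finite
component if and only if $F$ halts on $0$.
\end{lemma}

\begin{proof}
Let $T$ be the tour of $\Phi(F)$. Let $\alpha(x)$ be $1$ at halted roots, $2$ at
exhausted roots, and $0$ elsewhere. Let $\beta(x)$ be $1$ at the vertices
$s_{0,z}$ and $0$ elsewhere. Give the dart $(x,0)$ the weight
$\omega(x,0)=\alpha(x)-\beta(x)$, and all other darts the weight $0$.
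For darts $y$ and $i\in\Z$ put
\[
  R(y,i)=(T(y),\,i+\omega(y)).
\]
Representing $\Z$ by two copies of $\N$ makes $R$ a counter permutation.
It has a finite cycle if and only if some cycle of $T$ has total weight $0$.
By Lemmas~\ref{lem:tour} and~\ref{lem:fuel}, this happens if and only if some
tree contains both a vertex $s_{0,z}$ and a halted root, that is, if and only if
$F$ halts on $0$.

Let $G_2$ be given by the single map $R$. Its infinite components are two-way
infinite paths, so it is admissible.
\end{proof}

We can now answer questions (b) and (c).

\begin{theorem}\label{thm:cycles}
Let $p$ be an odd prime. For elements of $\CT_{\{p\}}(\Z)$, and likewise for
elements of $\CT(\Z)$:
\begin{enumerate}
\item having only finite cycles is $\Pi^0_2$-complete;
\item having no finite cycle is $\Pi^0_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The properties read $\forall n\,\exists t>0.\ g^t(n)=n$ and
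$\forall n\,\forall t>0.\ g^t(n)\ne n$, which gives the upper bounds.

Given $F$, apply Proposition~\ref{prop:transfer} to $G_1$ or $G_2$, and encode
the resulting $f$ with the primes $2$ and $p$. By Lemma~\ref{lem:dbl},
$g=\dbl(\hat f)$ lies in $\CT_{\{p\}}(\Z)$. The same cycle lengths occur in $g$
as in $f$. For $G_1$, all cycles of $g$ are finite if and only if $F$ halts on
all inputs. For $G_2$, no cycle of $g$ is finite if and only if $F$ does not halt
on $0$.
\end{proof}

\section{Conjugacy is $\Sigma^0_1$-complete}

\subsection{One Class Transposition}

Fix an odd prime $p$, let $P=\{p\}$, and fix a program whose set $K$ of halting
inputs is $\Sigma^0_1$-complete. Call a cycle of a permutation $g$ of $\Z$,
through the point $x$, \emph{fast} if
\[
  \liminf_{|t|\to\infty}\ |g^t(x)|\,/\,2^{|t|}>0 .
\]
Every $h\in\RCWA(\Z)$ has nonzero slope on each of finitely many classes.
So $|h(x)|\ge\varepsilon|x|-C$ for some $\varepsilon,C>0$, and $h$ carries fast
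cycles of $g$ to fast cycles of $hgh^{-1}$.

\begin{lemma}\label{lem:slow}
There are a counter permutation $f$ with two counters and a computable sequence
of configurations $a_n$ such that the cycle of $a_n$ is finite if and only if
$n\in K$. Moreover, encoding with the primes $2$ and $p$, we have
$|\hat f^{\,t}(x)|=O((3/2)^{|t|})$ for every $x\in\Z$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:renew} and Proposition~\ref{prop:transfer} give a permutation
$f_0$ and configurations $x_n^*$ with the first property. Suppose a step of $f_0$
changes each counter by at most $\Delta$. Choose $N$ with
$(2p)^{\Delta/N}\le3/2$. Let $f$ map $(c,i)$ to $(c,i+1)$ for $0\le i<N-1$, and
$(c,N-1)$ to $(f_0(c),0)$. Put $a_n=(x_n^*,0)$. In $|t|$ steps of $f$ or $f^{-1}$,
each counter changes by at most $\Delta(|t|/N+1)$. Now use
Lemma~\ref{lem:enc}(1).
\end{proof}

With this $f$, and with $w$ from Example~\ref{ex:w}, let
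\[
  \gamma=\zip(\dbl(\hat f),\,w)\ \in\ \CT_P(\Z).
\]
On even integers, the cycles of $\gamma$ obey the bound of Lemma~\ref{lem:slow}.
On odd integers, $\gamma$ is a copy of $w$, with fixed points $1$ and $3$.
Put $B=5(8)$ and $B_t=\gamma^tB$. By Example~\ref{ex:w}, the classes $B_t$
($t\in\Z$) partition the other odd integers, and the cycles through $B$ are fast.
Also, for $L\ge0$,
\[
  E_L:=\{3\}\cup\bigcup_{t>L}B_t=3(2^{L+2})
  \qquad\text{and}\qquad \gamma^LE_0=E_L .
\]
Choose two different cells over $a_n$, and let $X,Y$ be their images under
$x\mapsto4x$. Put
\[
  \tau_n=\tau(X,B) \qquad\qquad \gamma_n=\gamma\,\tau_n .
\]

\begin{lemma}\label{lem:no}
If $n\notin K$, then $\gamma_n$ has no fast cycle.
\end{lemma}

\begin{proof}
The cycle of $a_n$ is infinite, so the classes $\gamma^tX$ ($t\in\Z$) are
disjoint. They consist of even integers. Hence
$\gamma_n^{-t}(x)=\gamma^{-t}(x)$ for $x\in X$ and $t\ge0$, and
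$\gamma_n^t(b)=\gamma^t(\tau_n b)$ for $b\in B$ and $t\ge1$.
So a cycle that meets $X\cup B$ obeys the bound of Lemma~\ref{lem:slow} in one
direction. Any other cycle is a cycle of $\gamma$ that avoids $B$. It is a fixed
point or consists of even integers, and is not fast either.
\end{proof}

\begin{lemma}\label{lem:yes}
If $n\in K$, then $h\gamma h^{-1}=\gamma_n$ for some $P$-zip-permutation $h$.
\end{lemma}

\begin{proof}
Let $L$ be the length of the cycle of $a_n$. Then $Y$ and $X\cup Y$ are
$L$-periodic for $\gamma$. Write $X_t=\gamma^tX$, and let
$\overline X=\bigcup_tX_t$ and $\overline Y=\bigcup_t\gamma^tY$.
For $b\in B$ we have
\begin{equation}\label{eq:detour}
  \gamma_n^t(b)=
  \begin{cases}
    \gamma^t(b) & t\le0,\\
    \gamma^t(\tau_nb) & 1\le t\le L,\\
    \gamma^{t-L}(b) & t>L.
  \end{cases}
\end{equation}
Define $h$ as follows:
\begin{itemize}
\item on $B_t$ with $1\le t\le L$ it is $\gamma^t\tau_n\gamma^{-t}$, with image
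      $X_t$;
\item on $E_L$ it is $\gamma^{-L}$, with image $E_0$;
\item on $\overline X\cup\overline Y$ it is a $P$-zip-map onto $\overline Y$ that
      commutes with $\gamma$ (Lemma~\ref{lem:absorb});
\item elsewhere it is the identity.
\end{itemize}
In the first three items, the domains partition
$E_0\cup\overline X\cup\overline Y$, and so do the images. All pieces are
$P$-zip-maps, so $h$ is a $P$-zip-permutation.

By~\eqref{eq:detour}, $h(\gamma^tb)=\gamma_n^t(b)$ for all $b\in B$ and
$t\in\Z$. Hence $h\gamma=\gamma_nh$ on $\bigcup_tB_t$. The equation holds on
$\overline X\cup\overline Y$ because $\gamma_n=\gamma$ on $\overline Y$.
The remaining integers, among them $1$ and $3$, form a $\gamma$-invariant set on
which $h=\id$ and $\gamma_n=\gamma$.
\end{proof}

Together these lemmas settle the conjugacy problem.

\begin{theorem}\label{thm:conj}
For every odd prime $p$ there are an element $g\in\CT_{\{p\}}(\Z)$ and a
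computable sequence of class transpositions $\sigma_n\in\CT_{\{p\}}(\Z)$ such
that:
\begin{enumerate}
\item if $n\in K$, then $g\sigma_n$ is conjugate to $g$ in $\CT_{\{p\}}(\Z)$;
\item if $n\notin K$, then $g\sigma_n$ is not conjugate to $g$ in $\RCWA(\Z)$.
\end{enumerate}
Hence conjugacy is undecidable in every group between $\CT_{\{p\}}(\Z)$ and
$\RCWA(\Z)$. In $\CT(\Z)$ it is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Put $g=\zip(\gamma,\id)$ and $\sigma_n=\zip(\tau_n,\id)$, so that
$g\sigma_n=\zip(\gamma_n,\id)$. Part 1 follows from Lemmas~\ref{lem:yes}
and~\ref{lem:dbl}. If $n\notin K$, then $g$ has a fast cycle and, by
Lemma~\ref{lem:no}, $g\sigma_n$ has none. Conjugacy in $\CT(\Z)$ lies in
$\Sigma^0_1$ because conjugators can be enumerated and checked.
\end{proof}

The group $\CT_\varnothing(\Z)$ is isomorphic to Thompson's group $V$, as
observed by McDermott (see~\cite{kohl17}), and the conjugacy problem of $V$ is
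decidable~\cite{higman,belkmatucci}. So the boundary is exact:

\begin{corollary}
The conjugacy problem of $\CT_P(\Z)$ is decidable if and only if $P$ is empty.
\end{corollary}

\subsection{Different Cycle Structures}

With more primes at our disposal, we can distinguish the non-conjugate pairs by
their cycles alone. As in~\cite{zip}, the two systems that we compare differ only
in how a simulation is launched.

\begin{theorem}\label{thm:sym}
From a program $F$ one can compute $g,g'\in\CT(\Z)$ such that:
\begin{enumerate}
\item if $F$ halts on $0$, then $g$ and $g'$ are conjugate in $\CT(\Z)$;
\item otherwise $g$ has an infinite cycle and $g'$ has none.
\end{enumerate}
Hence for every group $\Gamma$ between $\CT(\Z)$ and $\Sym(\Z)$ it is undecidable
whether two elements of $\CT(\Z)$ are conjugate in $\Gamma$.
\end{theorem}

\begin{proof}
Let $T$ be the tour of $\Phi(F)$. Let $\chi(y)=1$ if $y=(x,0)$ for an exhausted
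root $x$, and $\chi(y)=0$ for all other darts. For $i\in\Z/2\Z$ put
$R(y,i)=(T(y),i+\chi(y))$. By Lemma~\ref{lem:tour}, $R$ has one cycle over each
tree with exhausted root. Over a tree with halted root it has two, one for
each~$i$.

Let $y_z$ be the dart $(s_{0,z},0)$, and $V_z$ the set of darts in the tree of
$s_{0,z}$. Consider the counter permutations
\[
  \mu=\prod_{z\in\N}\bigl((y_z,1)\ (y_{z+1},0)\bigr)
  \qquad\qquad
  \mu'=\prod_{z\in\N}\bigl((y_z,1)\ (y_z,0)\bigr),
\]
written as products of disjoint transpositions. Put $f=R\mu$ and $f'=R\mu'$.
Both change the parity of the dart index in every step, so their finite cycles
have even length. All cycles of $f'$ are finite, since each stays over one tree.

Let $J$ be the counter permutation with two new states given by
\begin{align*}
  (+;a+1,b)&\mapsto(+;a,b+1) & (+;0,b)&\mapsto(-;0,b)\\
  (-;a,b+1)&\mapsto(-;a+1,b) & (-;a,0)&\mapsto(+;a,0)
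\end{align*}
and leaving the other counters unchanged. Its cycles have the lengths
$2(a+b+1)$, so they are finite and every positive even length occurs.
Let $\xi$ and $\xi'$ be the encodings, by Lemma~\ref{lem:enc}, of the disjoint
unions $f\sqcup J$ and $f'\sqcup J$. Put
\[
  g=\zip(\dbl(\xi),\id) \qquad\qquad g'=\zip(\dbl(\xi'),\id).
\]
Then $g'$ has only finite cycles.

Suppose that $F$ does not halt on $0$. Then $(y_z,0)$ and $(y_z,1)$ lie on the
same cycle of $R$, for every $z$. The map $f$ sends $(y_z,1)$ to $R(y_{z+1},0)$
and then follows $R$ until it reaches $(y_{z+1},1)$. So the cycle of $(y_0,1)$ is
infinite, and $g$ has an infinite cycle.

Suppose that $F$ halts on $0$ after exactly $N$ steps. For $z\ge N$, the tree of
$s_{0,z}$ consists of the vertices $(c,e,z-e)$ with $0\le e\le N$ and
$F^{N-e}(c)=F^N(c_0)$. The pairs $(c,e)$ that occur form a finite set independent
of $z$. The counter map that gives the outgoing edge of such a vertex depends
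only on $c$. So $\bigcup_{z\ge N}V_z$ is a finite union of boxes, and on it the
map $\nu$ that adds one unit of remaining fuel commutes with $T$ and sends $V_z$
onto $V_{z+1}$. The finite sets
\[
  W'=\bigcup_{z<N}V_z\times\{0,1\}
  \qquad\qquad
  W=W'\cup(V_N\times\{0\})
\]
are invariant under $f'$ and $f$, respectively. Let $\psi$ act as $\nu$ on
$V_z\times\{0\}$ for $z\ge N$, and as the identity on all other configurations
outside $W'$. This is a counter map from the complement of $W'$ onto the
complement of $W$. It satisfies $\psi R=R\psi$ and $\psi\mu'=\mu\psi$, and hence
$\psi f'=f\psi$.

It remains to deal with the finitely many cycles in $W$ and $W'$. For each length
$L$ occurring among them, choose a cycle $O_L$ of $J$ of length $L$. Take one
configuration from $O_L$ and one from each $f'$-cycle of length $L$ in $W'$.
The cells over these form an $L$-periodic set for $\xi'$. In the same way, $O_L$
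and $W$ give an $L$-periodic set for $\xi$. Apply Lemma~\ref{lem:absorb} for
each~$L$. The resulting maps, together with $\hat\psi$ and the identity over the
other cycles of $J$, form a zip-permutation $h$ with $h\xi'=\xi h$.

Then $\zip(h,h)$ conjugates $\dbl(\xi')$ to $\dbl(\xi)$. By Lemma~\ref{lem:dbl},
$g$ and $g'$ are conjugate in $\CT(\Z)$.
\end{proof}

\section{Partitions into Residue Classes}

A permutation \emph{permutes} a partition if it maps every member onto a member.
The partition $\{\Z\}$ is \emph{trivial}. In the next theorem, partitions may
have infinitely many members.

\begin{theorem}\label{thm:part}
Let $p$ be an odd prime. It is $\Pi^0_1$-hard, and so undecidable, whether an
element of $\CT_{\{p\}}(\Z)$ permutes a nontrivial partition of $\Z$ into residue
classes.
\end{theorem}

\begin{proof}
Take $f$ and $a_n$ from Lemma~\ref{lem:slow}, and put $D=\dbl(\hat f)$.
The classes $2C$ and $2C+1$, for all cells $C$, form a partition $\mathcal P$ of
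$\Z$, and $D$ maps its members canonically onto members. Choose a cell $A$ over
$a_n$, and write
\[
  I_0=2A=r(m) \qquad I_1=2A+1=(r+1)(m) \qquad I=I_0\cup I_1 .
\]
Let $w_n=\tau(I_0,I_1)\,\tau(r(2m),I_1)$. It fixes all integers outside $I$, and
on $I$ it consists of three canonical maps:
\begin{align*}
  r+2mk&\mapsto r+mk\\
  r+mk&\mapsto r+1+mk &&(k\text{ odd})\\
  r+1+mk&\mapsto r+1+2mk
\end{align*}
We show that $g_n=Dw_n$ permutes a nontrivial partition if and only if
$n\notin K$.

Let $n\notin K$. Then the sets $D^tI$ ($t\in\Z$) are disjoint. In $\mathcal P$,
replace the members contained in these sets by the classes $D^tS$ for $t\le0$ and
$D^tw_nS$ for $t\ge1$, where $S$ runs through the domains of the three maps
above. This is a nontrivial partition into residue classes, and $g_n$ permutes
it.

Let $n\in K$. Then $I$ is $L$-periodic for $D$ for some $L$, so $g_n^L=w_n$ on
$I$. Suppose that $g_n$ permutes a partition into residue classes, and let $S$ be
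the member containing $r$. Since $g_n^L$ fixes $r$, it maps $S$ onto itself.
The class $S$ contains $r+mk$ for some $k\ne0$. Applying $g_n^L$ halves $k$ as
long as $k$ is even, so we may take $k$ odd. One more application shows that $S$
also contains $r+1+mk$. A residue class containing two consecutive integers is
$\Z$, so the partition is trivial.
\end{proof}

The partition in this proof is infinite, and the permutations that simulate
programs in this paper have infinite order. Our method therefore does not answer
the following.

\begin{question}
Is it decidable whether an element of $\CT(\Z)$ permutes a nontrivial partition
into \emph{finitely many} residue classes? Is it decidable whether it has finite
order?
\end{question}

\paragraph*{Related work}
Storing counters in prime exponents, and reducing their number to two, go back to
Minsky~\cite{minsky} and Conway~\cite{conway72,conway87}. Kurtz and
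Simon~\cite{kurtzsimon} proved that the generalized Collatz problem is
$\Pi^0_2$-complete. The maps in these results and in~\cite{zip} are not required
to be bijective.

For reversible counter machines, Morita~\cite{morita} proved universality with two
counters, and Kari and Ollinger~\cite{kariollinger} proved that periodicity and
immortality are undecidable. The latter is the closest predecessor of
Theorem~\ref{thm:cycles}. The undecidability of (b), without its exact degree,
could also be obtained from it through Lemmas~\ref{lem:dbl} and~\ref{lem:enc}.
Walking around a tree of configurations is an idea of Sipser~\cite{sipser}, used
for reversible simulation by Lange, McKenzie and Tapp~\cite{lmt}. Returning to the
input through a second copy of a computation, as in Lemma~\ref{lem:renew}, is due
to Bennett~\cite{bennett}.

Simple groups with undecidable conjugacy problem have long been
known~\cite{scott}. Among the relatives of $V$, the Brin--Thompson group $2V$ has
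undecidable torsion problem, by Belk and Bleak~\cite{belkbleak}, and undecidable
conjugacy problem, by Salo~\cite{salo}. These results use the two independent
stacks of $2V$ as a Turing tape. The digits of an integer in two bases cannot be
manipulated independently in this way, and we know of no embedding of $2V$ in
$\CT(\Z)$. This is why we use counters and growth rates instead of torsion.

Two other Kourovka problems on class transpositions have recently been solved:
Problem 21.8 by van Doorn, Judin, Monticone and Morrison~\cite{vandoorn}, and
Problem 21.75 by Iskra~\cite{iskra}. Both concern the generation of subgroups.
We are not aware of earlier answers to the algorithmic questions treated here.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Choose a prime $\ell$ different from all $p_i$, and put $M=\ell p_1\cdots p_d$.
Let $U$ be the set of integers coprime to $M$, and let the $U_j$ be the classes
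modulo $M$ contained in $U$. There are at least two, since $M$ has an odd prime
factor. The map
\[
  (v,u)\mapsto y=u\,p_1^{v_1}\cdots p_d^{v_d}
\]
is a bijection from $\N^d\times U$ onto $\Z\setminus\ell\Z$. Write $y=\ell x+i$
with $0<i<\ell$. By repeated halving, partition $\Z$ into classes
$r_{q,i}(m_{q,i})$, one for each $q\in Q$ and $0<i<\ell$, whose moduli are powers
of $2$. Then
\[
  \enc((q,v),u)=r_{q,i}+m_{q,i}\,x
\]
defines a bijection. Part 1 holds because $x\ge0$ if and only if $y>0$, and
because $|x|\le|y|$.

Fix a state $q$, and let $s(\ell m)$ be a class of values of $y$, where
$\ell\nmid s$ and $m$ is a product of powers of the $p_i$. Write $s=\ell r+i$
with $0<i<\ell$, so that $0\le r<m$. The value $y=s+\ell mk$ is encoded as
\begin{equation}\label{eq:param}
  (r_{q,i}+m_{q,i}\,r)+m_{q,i}\,m\,k ,
  \qquad\text{where}\quad 0\le r_{q,i}+m_{q,i}\,r<m_{q,i}\,m .
\end{equation}
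So the class is encoded as a $P$-class, with the same parameter $k$.
For fixed $v$ and $u$ ranging over $U_j$, the values of $y$ form such a class, of
modulus $Mp_1^{v_1}\cdots p_d^{v_d}$. This proves part 2.

Let $\varphi$ act on a box by $(q,v)\mapsto(q',v+\delta)$. It multiplies $y$ by
$\lambda=p_1^{\delta_1}\cdots p_d^{\delta_d}$. Let $m=(p_1\cdots p_d)^a$, where
$a$ exceeds all constants in the description of the box and all $|\delta_i|$.
The values of $y$ belonging to the box form a finite union of classes $s(\ell m)$
with $\ell\nmid s$. For each of them, $\lambda m$ is an integer. So is
$\lambda s$, because $s$ itself belongs to the box. Also
$0<\lambda s<\ell\lambda m$ and $\ell\nmid\lambda s$. Multiplication by $\lambda$
is therefore the canonical map from $s(\ell m)$ to $(\lambda s)(\ell\lambda m)$.
By~\eqref{eq:param}, it is encoded as a canonical map between $P$-classes.
Hence $\hat\varphi$ is a $P$-zip-map. The same argument, applied to the class of
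values of $y$ of a single cell, shows that cells are mapped canonically onto
cells.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
Let $O$ be a finite cycle of $T$ over a tree component. It traces a closed walk
in the tree. The step from a dart $y$ stays at its vertex if $\theta y=y$, and
otherwise crosses the edge belonging to the pair $\{y,\theta y\}$. That edge is
crossed in the opposite direction only by the step from $\theta y$. A closed walk
in a tree crosses each edge equally often in both directions, so $O$ is invariant
under $\theta$. It is then invariant under $\rho=T\theta$ as well, and therefore
contains all darts of the component. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Encode the maps of $G$ by Lemma~\ref{lem:enc}, using any $d$ primes, and restrict
them to $\N$. This gives a graph on $\N$ that consists of one copy of $G$ for each
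positive $u\in U$. Its edges come in finitely many families, indexed by $i$, where
family $i$ joins $r_i+m_ik$ and $r_i'+m_i'k$ for every $k\in\N$.

The new graph has a state $\circ$ and, for each family $i$, two states $i$ and
$i'$. The vertex $n\in\N$ is represented by $(\circ;n,0)$. The edges are given by
the following counter maps, where $a,b\in\N$:
\begin{align*}
  (\circ;a+1,b)&\mapsto(\circ;a,b+1) & (i;0,b)&\mapsto(i';0,b)\\
  (\circ;a+r_i,0)&\mapsto(i;a,0)     & (i;a+m_i,b)&\mapsto(i;a,b+1)\\
  (\circ;a+r_i',0)&\mapsto(i';a,0)   & (i';a+m_i',b)&\mapsto(i';a,b+1)
\end{align*}
In state $\circ$, the configurations with $a+b=n$ form a finite path starting at
$(\circ;n,0)$. In state $i$, the configurations with $a+m_ib=s$ form a finite
path from $(i;s,0)$ to $(i;s\bmod m_i,\lfloor s/m_i\rfloor)$. Its first vertex is
joined to $(\circ;s+r_i,0)$. The same holds for state $i'$, with $r_i'$ and
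$m_i'$.

The only other edges join the end of the path for $s=m_ik$ in state $i$ to the
end of the path for $s=m_i'k$ in state $i'$. Together, these two paths subdivide
the edge between $r_i+m_ik$ and $r_i'+m_i'k$. Every remaining path is attached to
a single vertex $(\circ;n,0)$, and each such vertex receives at most one path per
state. A copy of the vertex $c$ of $G$ is $(\circ;\enc(c,1),0)$.
\end{proof}

\end{document}
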